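\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{heuristic}{Heuristic}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bB}{\mathbf B}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\Zn}{Z_{n,h}^{\omega,\beta}}
\newcommand{\Pn}{\mathbf P_{n,h}^{\omega,\beta}}

\title{A short proof of the scaling limit of a one-dimensional polymer\\
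in a repulsive i.i.d.\ environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the simple random walk on $\ZZ$ weighted by the exponential of
the sum of $\beta\omega_z-h$ over its range, where $\omega$ is an i.i.d.\ field and
$\beta,h>0$. Bouchot expanded the log-partition function up to order $n^{1/9}$ and
showed that the field determines both ends of the range up to $o(n^{2/9})$. We give a
short proof of these results, in their almost sure form. We write the Brownian motion
seen from its maximum as the Pitman transform of two bridges. The coupling then comes
from a reflection, and the localization from the monotonicity of a running maximum.
The proof needs three moments instead of $3+\eta$, and it corrects the expression of
the limiting variational problem.
\end{abstract}

\section{Introduction}

Let $S$ be the simple symmetric random walk on $\ZZ$ started at $0$, with law $\bP$.
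Its range at time $n$ is $\cR_n=\llbracket M_n^-,M_n^+\rrbracket$, where $M_n^-$ and
$M_n^+$ are the minimum and the maximum of $S_0,\dots,S_n$. We put $T_n=M_n^+-M_n^-$.
The \emph{environment} is an i.i.d.\ field $\omega=(\omega_z)_{z\in\ZZ}$ with
$\EE[\omega_0]=0$ and $\EE[\omega_0^2]=1$. For fixed $h,\beta>0$, the \emph{polymer
measure} is
\[
\mathrm d\Pn(S)=\frac1{\Zn}\exp\Big(\sum_{z\in\cR_n}(\beta\omega_z-h)\Big)\,\mathrm d\bP(S),
\]
and the normalizing constant $\Zn$ is the \emph{partition function}. For a fixed
environment, $\xi_n\xrightarrow{\Pn}\xi$ means that
$\Pn(|\xi_n-\xi|>\varepsilon)\to0$ for every $\varepsilon>0$. Throughout,
\[
N=n^{1/3},\qquad c=(\pi^2/h)^{1/3}.
\]

Berger, Huang, Torri and Wei \cite{BHTW} proved that $\log\Zn\sim-\frac32hcN$ and that
$T_n/N$ converges to $c$ under the polymer measure. Bouchot \cite{B} found the next two
terms of $\log\Zn$, of orders $n^{1/6}$ and $n^{1/9}$, and the corresponding position of
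the range. We reprove his two theorems, without using any result of \cite{BHTW} or
\cite{B}.

\subsection{First convergence result}

For $j\ge0$, let $\Sigma_j^-=\sum_{z=1}^j\omega_{-z}$ and
$\Sigma_j^+=\sum_{z=0}^j\omega_z$. Once rescaled, these sums converge only in law. As in
\cite{BHTW,B}, almost sure statements therefore refer to a coupling in which the polymer
of length $n$ uses its own copy $\omega^{(n)}$ of the field. We usually omit the
superscript.

\begin{definition}
An \emph{admissible coupling} consists of two independent standard Brownian motions
$X^{(1)},X^{(2)}$ and of fields $\omega^{(n)}$, each distributed as $\omega$, such that
almost surely, as $n\to\infty$,
\begin{gather}
N^{-1/2}\big(\Sigma^-_{\lfloor uN\rfloor},\Sigma^+_{\lfloor uN\rfloor}\big)
\longrightarrow\big(X^{(1)}_u,X^{(2)}_u\big)
\quad\text{locally uniformly in }u\ge0,\label{eq:donsker}\\
\sup_{j\ge0}\frac{|\Sigma_j^-|+|\Sigma_j^+|}{N+j}\longrightarrow0.\label{eq:lln}
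\end{gather}
\end{definition}

Condition \eqref{eq:lln} is the strong law of large numbers, written out because the
field depends on $n$. For a fixed field, \eqref{eq:donsker} and \eqref{eq:lln} hold
jointly in law, so admissible couplings exist by Skorokhod's representation theorem.

For $u\in[0,c]$, set $X_u=X^{(1)}_u+X^{(2)}_{c-u}$. Since $(X-X_0)/\sqrt2$ is a standard
Brownian motion, $X$ almost surely has a unique maximizer $u_*$, and $0<u_*<c$.

\begin{theorem}\label{th:first}
In any admissible coupling, almost surely,
\[
\lim_{n\to\infty}\frac{\log\Zn+\frac32hcn^{1/3}}{\beta n^{1/6}}=X_{u_*},
\qquad
\frac{(M_n^-,M_n^+)}{n^{1/3}}\xrightarrow{\Pn}(-u_*,c-u_*).
\]
\end{theorem}

\subsection{Second order convergence result}

\begin{heuristic}
Changing the length of the range by $d$ gains about $d^{1/2}$ from the field and costs
about $d^2/N$. The two balance at $d=n^{2/9}$, with a gain of order $n^{1/9}$. So we
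should look at the Brownian motions within distance $n^{-1/9}$ of the optimal position.
\end{heuristic}

A \emph{two-sided} Brownian motion, or three-dimensional Bessel (BES$_3$) process, is a
process on $\RR$ whose two halves are independent copies of the one-sided process started
at $0$. Let
\[
\delta=n^{-1/18},\qquad K_n=n^{1/100},\qquad I_n=\delta^{-2}[-u_*,c-u_*].
\]
As in \cite[Section~3.2]{B}, the field $\omega^{(n)}$ will be matched with its own pair of
Brownian motions $X^{(1),n},X^{(2),n}$. For such a pair, we put
$X^n_u=X^{(1),n}_u+X^{(2),n}_{c-u}$ and $Y^n_u=X^{(1),n}_u-X^{(2),n}_{c-u}$, and
\[
\bB^n_u=\frac{X^n_{u_*}-X^n_{u_*+\delta^2u}}{\sqrt2\,\delta},\qquad
\bY^n_u=\frac{Y^n_{u_*+\delta^2u}-Y^n_{u_*}}{\sqrt2\,\delta}\qquad(u\in I_n).
\]

\begin{proposition}\label{prop:coupling}
Assume $\EE|\omega_0|^3<\infty$. One can construct together an admissible coupling, pairs
$(X^{(1),n},X^{(2),n})$ of independent standard Brownian motions, a two-sided BES$_3$
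process $\bB$ and a two-sided standard Brownian motion $\bY$, such that $\bB$, $\bY$ and
$(X^{(1)},X^{(2)})$ are independent and, almost surely:
\begin{itemize}
\item[(i)] $\displaystyle\max_{0\le j\le cN}\Big(\big|\Sigma^-_j-\sqrt N X^{(1),n}_{j/N}\big|
+\big|\Sigma^+_j-\sqrt N X^{(2),n}_{j/N}\big|\Big)=o(n^{1/9})$;
\item[(ii)] for all large $n$, the point $u_*$ maximizes $X^n$, we have
$X^n_{u_*}=X_{u_*}$, and $(\bB^n,\bY^n)=(\bB,\bY)$ on $[-K_n,K_n]$;
\item[(iii)] for all large $n$ and all $u,u'\in I_n$,
\[
\bB^n_u\ge K_n^{1/3}\ \text{ if }|u|\ge K_n,\qquad
|\bY^n_u-\bY^n_{u'}|\le(1+|u-u'|)\log n.
\]
\end{itemize}
\end{proposition}

\begin{theorem}\label{th:second}
Assume $\EE|\omega_0|^3<\infty$, take the coupling of Proposition~\ref{prop:coupling},
and set
\[
\cY_{u,v}=\bY_u-\bY_{-v}-\bB_u-\bB_{-v},\qquad \gamma=\frac{3\pi^2}{\sqrt2\,\beta c^4}.
\]
Almost surely, $\cW=\sup_{u,v\in\RR}\{\cY_{u,v}-\gamma(u+v)^2\}$ is positive, finite and
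attained at a unique point $(\cU,\cV)$, and
\begin{gather*}
\lim_{n\to\infty}\frac{\sqrt2}{\beta n^{1/9}}
\Big(\log\Zn+\frac32hcn^{1/3}-\beta n^{1/6}X_{u_*}\Big)=\cW,\\
\Big(\frac{M_n^-+u_*n^{1/3}}{n^{2/9}},\frac{M_n^+-(c-u_*)n^{1/3}}{n^{2/9}}\Big)
\xrightarrow{\Pn}(-\cU,\cV).
\end{gather*}
In particular, $n^{-2/9}(T_n-cn^{1/3})\xrightarrow{\Pn}\cU+\cV$.
\end{theorem}

\subsection{Comments on the results}

\paragraph{Comparison of the statements.}
Theorems~\ref{th:first} and~\ref{th:second} are the main theorems of
\cite[Sections~1.2 and~1.3]{B}, where the second one assumes $3+\eta$ moments. Our
references are to the arXiv version of \cite{B}. Its formulas need three corrections,
which are made in Theorem~\ref{th:second}.
\begin{itemize}
\item In \cite{B}, the Bessel process is multiplied by a factor $\chi$ depending on $u_*$.
Both $(X_{u_*}-X_{u_*+\cdot})/\sqrt2$ and a BES$_3$ process have quadratic variation $t$
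over a time interval of length $t$, so this factor must be $1$.
\item In \cite{B}, $\cY_{u,v}$ contains $\bB_v$. The identity \eqref{eq:algebra} below
shows that this should be $\bB_{-v}$.
\item In \cite{B}, the limit for the left end is $\cU$. The variable $u$ measures an
extension of the range to the left, so the limit is $-\cU$. This is also the sign that
agrees with the limit $\cU+\cV$ stated there for $T_n$.
\end{itemize}
In the construction of \cite[Section~3.2]{B}, the centering is really $X^n_{u_*}$. In ours
it equals $X_{u_*}$ for large $n$, so Theorem~\ref{th:second} holds with either reading.
We do not treat the side results of \cite{B} on heavier tails and on the walk with a fixed
minimum.

\paragraph{Comparison of the proofs.}
The proof in \cite{B} uses sharp asymptotics for the law of the range and two
coarse-graining arguments. It localizes the endpoints by multiscale union bounds, based on
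estimates for the Brownian meander. Its coupling goes through the Brownian excursion and a
heat kernel estimate in a cone.

We need none of these. Errors of size $O(\log n)$ are harmless, so the partition function
can be replaced by its largest term, which we estimate with one eigenfunction. We write
the meanders as $2M-b$, where $b$ is a Brownian bridge and $M$ is its running maximum. The
coupling is then a reflection of $b$. Since $2M-b\ge M$ and $M$ is monotone, a lower bound
at the single time $K_n$ excludes all larger scales at once.

\subsection{Related works}

From \cite{B} we keep the change of variables $(X,Y)$, the decomposition at the maximum,
and the idea of letting the Brownian motions depend on $n$. The sharp range asymptotics,
and the case $\beta=0$, are in \cite{B0}. A Bessel process and an independent Brownian
motion also describe the environment around a geodesic of the directed landscape, see
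Dauvergne, Sarkar and Vir\'ag \cite{DSV}.

The reflection in Lemma~\ref{lem:graft} is the bridge version of the coupling of Brownian
motions with different drifts due to Hummel and Jaffe \cite{HJ}. The representation of the
meander is classical \cite{P,I,BP}. In Lemma~\ref{lem:strong}, truncating before applying
an exponential bound is the usual method of strong approximation \cite{KMT}, and the use
of a single uniform variable comes from the standard proof of Skorokhod's representation
theorem.

\subsection{Outline of the paper}

Section~\ref{sec:first} proves Theorem~\ref{th:first}. Section~\ref{sec:second} deduces
Theorem~\ref{th:second} from Proposition~\ref{prop:coupling}, which is proved in
Section~\ref{sec:coupling}. The appendix states the classical results that we use and
proves some elementary Brownian bounds.

\section{Expansion at scale $n^{1/6}$ and optimal position}\label{sec:first}

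\subsection{Rewriting the partition function}

For integers $x,y\ge0$ with $x+y\le n$, let
\[
Z_n(x,y)=e^{\frac32hcN}\,e^{\beta(\Sigma^-_x+\Sigma^+_y)-h(x+y+1)}\,
\bP\big(\cR_n=\llbracket-x,y\rrbracket\big).
\]
These weights sum to $e^{\frac32hcN}\Zn$. Once normalized, they give the law of
$(-M_n^-,M_n^+)$ under $\Pn$. Since $\pi^2=hc^3$, we have for $s>0$
\begin{equation}\label{eq:psi}
\psi(s):=hs+\frac{\pi^2}{2s^2}-\frac32hc=\frac{h(2s+c)}{2s^2}(s-c)^2\ge\frac hs(s-c)^2.
\end{equation}
In particular, $\psi(s)\sim\frac{3\pi^2}{2c^4}(s-c)^2$ as $s\to c$.

\begin{lemma}\label{lem:range}
There is $C=C(h)$ such that, for all large $n$ and all $x,y$ as above,
\[
\log Z_n(x,y)\le\beta(\Sigma^-_x+\Sigma^+_y)-N\psi\Big(\frac{x+y+2}N\Big)+C\log n.
\]
If $cN/2\le x+y\le2cN$, the reverse inequality holds with $-C$ in place of $C$.
\end{lemma}

\begin{proof}
Let $J=\llbracket-x,y\rrbracket$, $d=x+y+2$ and $\theta=\cos(\pi/d)$. We may assume
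$d\ge3$, since $Z_n(0,0)=0$. Let $\tau_J$ be the exit time of $J$. The function
$f(z)=\sin(\pi(z+x+1)/d)$ vanishes at $-x-1$ and $y+1$, lies in $[2/d,1]$ on $J$, and
satisfies $f(z-1)+f(z+1)=2\theta f(z)$. For the walk started at $z\in J$, this gives
$\mathbf E_z[f(S_n);\tau_J>n]=\theta^nf(z)$, and therefore
\begin{equation}\label{eq:stay}
\frac2d\,\theta^n\le\bP_z(\tau_J>n)\le\frac d2\,\theta^n.
\end{equation}
The upper bound follows from $\theta\le e^{-\pi^2/(2d^2)}$ and
$hd+n\pi^2/(2d^2)=N\psi(d/N)+\frac32hcN$.

Now let $cN/2\le x+y\le2cN$, and let $\sigma$ be the first time at which both ends of $J$
have been visited. By gambler's ruin, from any point of $J$ the walk reaches a prescribed
end before $\tau_J$ with probability at least $1/d$. Hence
$\bP(\sigma<\tau_J)\ge d^{-2}$. By \eqref{eq:stay}, $\bP(\tau_J>n)$ is exponentially small
in $N$, so $\bP(\sigma<\tau_J,\,\sigma\le n)\ge d^{-2}/2$ for large $n$. Asking the walk to
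stay in $J$ for $n$ more steps after $\sigma$, we get from the strong Markov property and
\eqref{eq:stay} that $\bP(\cR_n=J)\ge d^{-3}\theta^n$. Finally,
$n\log\theta=-n\pi^2/(2d^2)+O(1/N)$.
\end{proof}

Both theorems will follow from the next form of Laplace's method.

\begin{lemma}\label{lem:laplace}
Let $\Lambda_n\subset\RR^2$ be finite sets, let $F_n:\Lambda_n\to[-\infty,\infty)$, and let
$r_n\to\infty$ with $\log|\Lambda_n|=o(r_n)$. Fix $F_*\in\RR$ and $p_*\in\RR^2$. Call a
sequence $p_n\in\Lambda_n$, defined for infinitely many $n$, \emph{competitive} if
$\liminf F_n(p_n)\ge F_*$. Assume that
\begin{itemize}
\item[(a)] some competitive sequence is defined for all large $n$;
\item[(b)] every competitive sequence satisfies $p_n\to p_*$ and $F_n(p_n)\to F_*$.
\end{itemize}
Then $r_n^{-1}\log\sum_{p\in\Lambda_n}e^{r_nF_n(p)}\to F_*$, and the probability measures
proportional to $e^{r_nF_n}$ converge to the point mass at $p_*$.
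\end{lemma}

\begin{proof}
By (a), maximizers of $F_n$ form a competitive sequence, so $\max F_n\to F_*$ by (b). For
$\varepsilon>0$, we have $\limsup_n\max_{|p-p_*|\ge\varepsilon}F_n(p)<F_*$, since otherwise
some competitive sequence would stay away from $p_*$. A sum over a subset of $\Lambda_n$
lies between its largest term and $|\Lambda_n|$ times that term, and both claims follow.
\end{proof}

\subsection{Convergence of the log-partition function and path properties}

\begin{proof}[Proof of Theorem~\ref{th:first}]
Fix a realization for which \eqref{eq:donsker} and \eqref{eq:lln} hold and $u_*$ is unique.
We apply Lemma~\ref{lem:laplace} to the at most $(n+1)^2$ points $p=(x,y)/N$, with
\[
r_n=\beta\sqrt N,\qquad F_n(p)=r_n^{-1}\log Z_n(x,y),\qquad F_*=X_{u_*},\qquad
p_*=(u_*,c-u_*).
\]
For (a), take $x=\lfloor u_*N\rfloor$ and $y=\lfloor(c-u_*)N\rfloor$, and use
Lemma~\ref{lem:range} and \eqref{eq:donsker}.

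For (b), let $(x_n,y_n)/N$ be competitive and put $s_n=(x_n+y_n+2)/N$.
Lemma~\ref{lem:range} and \eqref{eq:lln} give $\psi(s_n)=o(1+s_n)$, which forces $s_n\to c$
by \eqref{eq:psi}. So the sequence is bounded, and its limit points have the form $(u,c-u)$
with $u\in[0,c]$. Along a subsequence converging to such a point, Lemma~\ref{lem:range},
\eqref{eq:donsker} and $\psi\ge0$ give $\limsup F_n(p_n)\le X_u$. Hence $u=u_*$, and (b)
follows.
\end{proof}

\section{Proof of Theorem \ref{th:second}}\label{sec:second}

\subsection{The variational problem}

\begin{lemma}\label{lem:var}
Almost surely, for every $a>0$, $\cY_{u,v}-a(u+v)^2\to-\infty$ as
$|u|\vee|v|\to\infty$. Almost surely, $\cY_{u,v}-\gamma(u+v)^2$ has a unique maximizer, and
its maximum is positive.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:paths}(b), $\bB$ can be realized so that each of its halves dominates the
running maximum of a Brownian motion. So Lemma~\ref{lem:bm} gives, when $r=|u|\vee|v|$ is
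large,
\[
\cY_{u,v}-a(u+v)^2\le(1+|u+v|)\log r-a(u+v)^2-r^{1/3}
\le\log r+\frac{(\log r)^2}{4a}-r^{1/3}.
\]
This proves the first claim, and a maximizer exists by continuity.

On the line $u+v=0$ the function equals $-2\bB_u$, which is negative except at the origin.
So all maximizers lie in the $\sigma$-compact set $D=\{u+v\ne0\}\cup\{(0,0)\}$. Given $\bB$,
the function is a continuous Gaussian process. Its random part $\bY_u-\bY_{-v}$ is the
Wiener integral of the signed indicator of the interval from $-v$ to $u$. Distinct points of
$D$ give distinct elements of $L^2(\RR)$, so Lemma~\ref{lem:KP} yields uniqueness.

Finally, take $v=0$. By scaling, the probability of $\{\bY_{1/k}-\bB_{1/k}>\gamma/k^2\}$
tends to $\PP(\bY_1>\bB_1)>0$. By Fatou's lemma and Blumenthal's zero-one law, these events
almost surely occur for infinitely many $k$. So the maximum is positive.
\end{proof}

\subsection{Restricting the trajectories and passing to the limit}

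\begin{proof}[Proof of Theorem~\ref{th:second}]
Fix a realization for which the proof of Theorem~\ref{th:first} applies and the conclusions
of Proposition~\ref{prop:coupling} and Lemma~\ref{lem:var} hold. Define new coordinates by
\[
x=u_*N+un^{2/9},\qquad y=(c-u_*)N+vn^{2/9}.
\]
We apply Lemma~\ref{lem:laplace} to the points $p=(u,v)$, with
\[
r_n=\frac{\beta n^{1/9}}{\sqrt2},\qquad
F_n(u,v)=\frac{\log Z_n(x,y)-\beta\sqrt NX_{u_*}}{r_n},\qquad
F_*=\cW,\qquad p_*=(\cU,\cV).
\]
Its conclusion is exactly the theorem, so it remains to check (a) and (b).

For $s,t\in[0,c]$ we have
$X^{(1),n}_s+X^{(2),n}_{c-t}=\frac12(X^n_s+X^n_t)+\frac12(Y^n_s-Y^n_t)$. If $x,y\le cN$, we
may take $s=u_*+\delta^2u$ and $t=u_*-\delta^2v$, which gives
\begin{equation}\label{eq:algebra}
X^{(1),n}_{x/N}+X^{(2),n}_{y/N}=X^n_{u_*}+\frac\delta{\sqrt2}\,\cY^n_{u,v},
\qquad\cY^n_{u,v}:=\bY^n_u-\bY^n_{-v}-\bB^n_u-\bB^n_{-v}.
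\end{equation}
Consider any sequence with $(x_n,y_n)/N\to(u_*,c-u_*)$. Then $x_n,y_n\le cN$ for large $n$.
Since $N\delta^4=\sqrt N\delta=n^{1/9}$, \eqref{eq:psi} gives
\[
N\psi\Big(\frac{x_n+y_n+2}{N}\Big)
=n^{1/9}\Big[\Big(\frac{3\pi^2}{2c^4}+o(1)\Big)(u_n+v_n)^2+o(1)\Big].
\]
Together with Lemma~\ref{lem:range}, Proposition~\ref{prop:coupling}(i)--(ii) and
\eqref{eq:algebra}, this yields
\begin{equation}\label{eq:F}
F_n(u_n,v_n)=\cY^n_{u_n,v_n}-(\gamma+o(1))(u_n+v_n)^2+o(1).
\end{equation}
Moreover, $\cY^n=\cY$ on $[-K_n,K_n]^2$ for large $n$. The mesh of the points $(u,v)$ tends
to $0$, so we can choose $(u_n,v_n)\to(\cU,\cV)$, and \eqref{eq:F} gives (a).

For (b), let $(u_n,v_n)$ be competitive. Since $n^{1/9}=o(\sqrt N)$, the sequence
$(x_n,y_n)/N$ is competitive in the proof of Theorem~\ref{th:first}. It therefore converges
to $(u_*,c-u_*)$, and \eqref{eq:F} applies. If $|u_n|\vee|v_n|>K_n$ for infinitely many $n$,
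then along these $n$, Proposition~\ref{prop:coupling}(iii) and $\bB^n\ge0$ give
\begin{align*}
F_n(u_n,v_n)&\le(1+|u_n+v_n|)\log n-\frac\gamma2(u_n+v_n)^2-K_n^{1/3}+o(1)\\
&\le\log n+\frac{(\log n)^2}{2\gamma}-n^{1/300}+o(1)\longrightarrow-\infty,
\end{align*}
which is impossible. So \eqref{eq:F} holds with $\cY$ in place of $\cY^n$.
Lemma~\ref{lem:var} with $a=\gamma/2$ now shows that $(u_n,v_n)$ is bounded. By \eqref{eq:F}
and continuity, each limit point maximizes $\cY_{u,v}-\gamma(u+v)^2$. Hence
$(u_n,v_n)\to(\cU,\cV)$ and $F_n(u_n,v_n)\to\cW$.
\end{proof}

\section{Coupling and construction}\label{sec:coupling}

\subsection{Replacing the beginning of a Brownian path}

\begin{lemma}\label{lem:graft}
Let $f$ be either a Brownian bridge from $0$ to $0$ of duration $L$, or a standard Brownian
motion (and then $L=\infty$). Let $g$ be an independent standard Brownian motion. There are
measurable functions $f^n$ of $(L,f,g)$, each distributed as $f$ and equal to $f$ after time
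$\delta$, such that almost surely
\[
\sup_{[0,\delta]}|f^n|\to0,\qquad\text{and}\qquad
\delta^{-1}f^n(\delta^2u)=g(u)\ \text{ for all $u\in[0,K_n]$ and all large $n$}.
\]
\end{lemma}

\begin{proof}
If $\delta\ge L$, take $f^n=f$. Otherwise, consider the line
$\ell(u)=\frac u2\big(f(\delta)+\delta g(1/\delta)\big)$, and let $\tau$ be the last time in
$[0,1/\delta]$ at which $g=\ell$. Set $f^n=f$ after time $\delta$, and
\[
\delta^{-1}f^n(\delta^2u)=
\begin{cases}g(u)&\text{if }0\le u\le\tau,\\
2\ell(u)-g(u)&\text{if }\tau\le u\le1/\delta.\end{cases}
\]

\emph{The law of $f^n$.} Condition on $g(1/\delta)$ and on $f$ from time $\delta$ on. Then
$g-\ell$ is a Brownian bridge on $[0,1/\delta]$ from $0$ to
$z=\frac12(g(1/\delta)-f(\delta)/\delta)$. Given $\tau$ and the part after $\tau$, the part
before $\tau$ is a bridge from $0$ to $0$, by time reversal and the strong Markov property.
That part is thus symmetric. Changing the sign of $g-\ell$ after $\tau$ therefore gives the
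same law as changing it everywhere, namely that of a bridge from $0$ to $-z$. Adding $\ell$
gives a bridge from $0$ to $f(\delta)/\delta$. So $f^n$ is a bridge from $0$ to $f(\delta)$
on $[0,\delta]$, which is also the conditional law of $f$ there.

\emph{Almost sure properties.} By H\"older continuity of $f$ and Lemma~\ref{lem:bm}(a), both
$f(\delta)$ and $\delta\max_{[0,1/\delta]}|g|$ are $O(\delta^{2/5})$. Hence the slope of
$\ell$ and $\sup_{[0,\delta]}|f^n|$ are $O(\delta^{2/5})$. On
$[0,K_n^2]\subset[0,1/\delta]$, we get $|\ell|=O(n^{1/50-1/45})=o(1)$. By
Lemma~\ref{lem:bm}(a), for large $n$ we have $|g|\le K_n^{3/5}$ on $[0,K_n]$, while $g$ and
$-g$ both reach $K_n^{2/3}$ on $[0,K_n^2]$. So $g-\ell$ takes both signs on $[K_n,K_n^2]$,
and $\tau\ge K_n$.
\end{proof}

\subsection{Construction of the Brownian motions}\label{sec:bm}

For a continuous function $f$ with $f(0)=0$, define the \emph{Pitman transform}
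\[
(\cP f)(t)=2\max_{[0,t]}f-f(t),
\]
where $[0,t]$ means $[t,0]$ if $t<0$. It commutes with Brownian scaling, and
$(\cP f)(t)\ge\max_{[0,t]}f\ge0$.

Draw $u_*$ from the arcsine law on $[0,c]$, and let $I=[-u_*,c-u_*]$. Given $u_*$, let $b$ be
a process on $I$ whose two halves are independent Brownian bridges from $0$ to $0$.
Independently, take three independent two-sided Brownian motions $Q$, $\mathbf b$ and $\bY$.
Put $R=\cP b$ and $\bB=\cP\mathbf b$. For $t\in I$, define
\begin{equation}\label{eq:build}
X^{(1)}_{u_*+t}=\frac{(Q-R)_t-(Q-R)_{-u_*}}{\sqrt2},\qquad
X^{(2)}_{c-u_*-t}=\frac{(Q+R)_{c-u_*}-(Q+R)_t}{\sqrt2}.
\end{equation}
By Theorem~\ref{th:paths}, $\bB$ is a two-sided BES$_3$ process, and
$W_s=R_{-u_*}-R_{s-u_*}$ is a standard Brownian motion on $[0,c]$. The process
$W'_s=Q_{s-u_*}-Q_{-u_*}$ is a standard Brownian motion independent of $(u_*,R)$. Now
$X^{(1)}=(W'+W)/\sqrt2$, and $X^{(2)}$ is the time reversal of $(W'-W)/\sqrt2$. So they are
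independent standard Brownian motions on $[0,c]$. We continue them after time $c$ with two
further independent Brownian motions. By \eqref{eq:build},
\begin{equation}\label{eq:RQ}
X_{u_*}-X_{u_*+t}=\sqrt2\,R_t,\qquad
X_{u_*}=\frac{(Q+R)_{c-u_*}-(Q-R)_{-u_*}}{\sqrt2}.
\end{equation}
In particular, $u_*$ is indeed the maximizer of $X$.

Conditionally on $u_*$, apply Lemma~\ref{lem:graft} to each half of $(b,\mathbf b)$ and to
each half of $(Q,\bY)$. These four pairs are independent, so we obtain $b^n,Q^n$ such that
$(u_*,b^n,Q^n)$ has the law of $(u_*,b,Q)$. Let $R^n=\cP b^n$. Define $X^{(1),n},X^{(2),n}$
by \eqref{eq:build} with $(R^n,Q^n)$ in place of $(R,Q)$, and use the same increments as
before after time $c$. They are independent standard Brownian motions. Almost surely,
$b^n\to b$ and $Q^n\to Q$ uniformly, and therefore
\begin{equation}\label{eq:unif}
X^{(i),n}\to X^{(i)}\quad\text{uniformly on $\RR_+$, for }i=1,2.
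\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}(ii)--(iii)]
Formula \eqref{eq:build} gives $\bB^n_u=\delta^{-1}R^n_{\delta^2u}$ and
$\bY^n_u=\delta^{-1}Q^n_{\delta^2u}$. Hence $\bB^n\ge0$, so $u_*$ maximizes $X^n$. By
Lemma~\ref{lem:graft}, $(\bB^n,\bY^n)=(\bB,\bY)$ on $[-K_n,K_n]$ for large $n$.

Each half of $b$ has a positive maximum. The paths $b$ and $b^n$ agree outside
$[-\delta,\delta]$ and are uniformly small inside. So for large $n$ their halves have the
same maxima, and $(R^n,Q^n)=(R,Q)$ at both ends of $I$. By \eqref{eq:RQ},
$X^n_{u_*}=X_{u_*}$. This proves (ii).

For large $n$ and $u\in I_n$ with $u\ge K_n$, Lemma~\ref{lem:bm}(a) gives
\[
\bB^n_u\ge\max_{[0,\delta^2K_n]}\delta^{-1}b^n=\max_{[0,K_n]}\mathbf b\ge K_n^{1/3},
\]
and the case $u\le-K_n$ is symmetric. Finally, $\bY^n$ is the restriction of a two-sided
Brownian motion to $I_n$, and $I_n\subset[-n,n]$ for large $n$. So Lemma~\ref{lem:bm}(b)
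completes the proof of (iii).
\end{proof}

\subsection{Construction of the environment}

The usual almost sure invariance principle concerns a single Brownian motion. Ours change
with $n$, so we need the following version.

\begin{lemma}\label{lem:strong}
Assume $\EE|\omega_0|^3<\infty$, and let $(W^n)_{n\ge1}$ be standard Brownian motions on one
probability space. There are integers $m_n$ with $m_n/N\to\infty$, and for each $n$ a
sequence $(\xi^n_j)_{j\ge1}$ of independent copies of $\omega_0$, built from $W^n$ and
independent auxiliary randomness, whose partial sums $\Xi^n_j$ satisfy almost surely
\[
\max_{j\le m_n}|\Xi^n_j-W^n_j|=o(N^{1/3}),\qquad
\sup_{j\ge m_n}\frac{|\Xi^n_j-\Xi^n_{m_n}|}{j}\to0.
\]
\end{lemma}

\begin{proof}
Only large $n$ matter. Let $G(t)=\EE[|\omega_0|^3;|\omega_0|>t]$, and set
\[
\rho_n=N^{-1/6}\vee G(N^{1/6})^{1/5},\qquad t_n=\rho_nN^{1/3},\qquad
m_n=\lfloor N/\rho_n\rfloor.
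\]
Then $\rho_n\to0$, $t_n\ge N^{1/6}$, $m_n\le N^{7/6}$ and $G(t_n)\le\rho_n^5$. Let $\nu_n$ be
the law of $\omega_0$ conditioned on $|\omega_0|\le t_n$, with mean $\mu_n$ and variance
$\sigma_n^2$. Since $\EE[|\omega_0|^k;|\omega_0|>t_n]\le\rho_n^5t_n^{k-3}$ for $k=0,1,2$, we
have
\begin{equation}\label{eq:trunc}
q_n:=\PP\Big(\max_{1\le j\le m_n}|\omega_j|>t_n\Big)\le\rho_n,\qquad
m_n|\mu_n|\le2\rho_n^2N^{1/3},\qquad\sigma_n=1+O(N^{-1/3}).
\end{equation}

Let $\zeta$ be a variable of law $\nu_n$, centered and scaled to have variance $1$. Then
$|\zeta|\le2t_n$, and $\EE|\zeta|^3$ is bounded in $n$. So Theorem~\ref{th:sakh} applies with
$\lambda=(\log t_n)/(4t_n)$, because $\lambda e^{2\lambda t_n}\to0$. Sample
$\zeta^n_1,\dots,\zeta^n_{m_n}$ from their conditional law given $W^n$ in that coupling, and
let $\Delta_n$ be the resulting error. For a large enough constant $A$, Markov's inequality
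gives
\[
\PP(\Delta_n>At_n)\le(1+\sqrt{m_n})\,t_n^{-aA/4}\le n^{-2}.
\]
So $\Delta_n=O(t_n)=o(N^{1/3})$ almost surely. By Lemma~\ref{lem:bm}(b) and scaling,
$\max_{j\le m_n}|W^n_j|=O(N^{7/12}\log n)$ almost surely. The variables
$\mu_n+\sigma_n\zeta^n_j$ are i.i.d.\ with law $\nu_n$. By \eqref{eq:trunc}, their partial
sums differ from $W^n$ by at most
\[
m_n|\mu_n|+\sigma_n\Delta_n+|\sigma_n-1|\max_{j\le m_n}|W^n_j|=o(N^{1/3}).
\]

To remove the conditioning, take one independent uniform variable $U$ on $(0,1)$, the same
for all $n$. If $U>q_n$, set $\xi^n_j=\mu_n+\sigma_n\zeta^n_j$ for $j\le m_n$. Otherwise,
draw $(\xi^n_j)_{j\le m_n}$ independently, from the law of $(\omega_j)_{1\le j\le m_n}$
conditioned on the event in \eqref{eq:trunc}. The resulting vector has the required law.
Since $q_n\to0$, almost surely the first case occurs for all large $n$.

Finally, for $j>m_n$ set $\xi^n_j=\xi_j$, where $(\xi_j)$ is one further independent sequence
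of i.i.d.\ copies of $\omega_0$. The second claim is the strong law of large numbers for this
sequence.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:coupling}]
Apply Lemma~\ref{lem:strong} to $\sqrt NX^{(1),n}_{\cdot/N}$ to define
$(\omega^{(n)}_{-j})_{j\ge1}$, and to $\sqrt NX^{(2),n}_{\cdot/N}$ to define
$(\omega^{(n)}_j)_{j\ge1}$, with independent auxiliary randomness. Let $\omega^{(n)}_0$ be one
more independent copy of $\omega_0$, the same for all $n$. Then $\omega^{(n)}$ has the law of
$\omega$, and (i) holds because $N^{1/3}=n^{1/9}$.

It remains to check admissibility. The first estimate of Lemma~\ref{lem:strong} and
\eqref{eq:unif} give \eqref{eq:donsker}. Since $X^{(i)}_u=O(1+u)$, they also give
$|\Sigma^\pm_j|=o(N+j)$ uniformly in $j\le m_n$. The second estimate of
Lemma~\ref{lem:strong} extends this to all $j$, which is \eqref{eq:lln}.
\end{proof}

\appendix
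\section{Technical results for Brownian motion}

\begin{lemma}\label{lem:bm}
Let $g,g_1,g_2,\dots$ be two-sided standard Brownian motions, with arbitrary dependence.
Almost surely:
\begin{itemize}
\item[(a)] $r^{1/3}\le\max_{[0,r]}g\le r^{3/5}$ for all large $r$;
\item[(b)] for all large $r$, $|g(s)-g(t)|\le(1+|s-t|)\log r$ for all $s,t\in[-r,r]$. The
same holds for $g_n$ with $r=n$, for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
The upper bound in (a) follows from the law of the iterated logarithm. By the reflection
principle, $\PP(\max_{[0,2^k]}g<2^{(k+1)/3})=O(2^{-k/6})$. The lower bound follows by
Borel--Cantelli and monotonicity.

For (b), it suffices to prove $|g(s)-g(t)|\le\log r$ when $|s-t|\le1$. For an integer $k$,
the probability that the oscillation of $g$ exceeds $\log(k-1)$ on one of the intervals
$[j,j+2]$, $|j|\le k$, is $O(ke^{-(\log(k-1))^2/16})$. This is summable in $k$. Apply
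Borel--Cantelli with $k=\lceil r\rceil$ for $g$, and with $k=n$ for $g_n$.
\end{proof}

We now state the results taken from the literature.

\begin{theorem}\label{th:paths}
\begin{itemize}
\item[(a)] \emph{(Denisov \cite{D}.)} Let $W$ be a standard Brownian motion on $[0,c]$, with
maximizer $u_*$. Then $u_*$ has the arcsine law. Given $u_*$, the processes
$W_{u_*}-W_{u_*-t}$ and $W_{u_*}-W_{u_*+t}$ are independent Brownian meanders of durations
$u_*$ and $c-u_*$.
\item[(b)] \emph{(Pitman \cite{P}.)} If $W$ is a standard Brownian motion, then $R=\cP W$ is
a BES$_3$ process. Given $(R_t)_{t\le L}$, the variable $W_L$ is uniform on $[-R_L,R_L]$.
\item[(c)] \emph{(See \cite{BP}.)} The Pitman transform of a Brownian bridge from $0$ to $0$
of duration $L$ is a Brownian meander of duration $L$.
\end{itemize}
\end{theorem}

Part (c) also follows from (b). Indeed, conditioning on $W_L=0$ multiplies the law of
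$(R_t)_{t\le L}$ by $\sqrt{\pi L/2}\,/R_L$, and this is Imhof's density \cite{I} of the
meander with respect to the BES$_3$ process.

\begin{lemma}[{Kim and Pollard \cite[Lemma~2.6]{KP}}]\label{lem:KP}
Let $H$ be a Gaussian process, not necessarily centered, with continuous paths on a
$\sigma$-compact metric space. If $\operatorname{Var}(H_s-H_t)>0$ for all $s\ne t$, then
almost surely $H$ attains its supremum at no more than one point.
\end{lemma}

\begin{theorem}[{Sakhanenko \cite{S}; see \cite[Theorem~1]{Z}}]\label{th:sakh}
There is a universal constant $a>0$ with the following property. Suppose that $\EE\zeta=0$,
$\EE\zeta^2=1$ and $\lambda\EE[|\zeta|^3e^{\lambda|\zeta|}]\le1$ for some $\lambda>0$. Then,
for each $m$, one can couple independent copies $\zeta_1,\dots,\zeta_m$ of $\zeta$ with a
standard Brownian motion $W$ so that $\Delta=\max_{j\le m}|\zeta_1+\dots+\zeta_j-W_j|$
satisfies $\EE[e^{a\lambda\Delta}]\le1+\lambda\sqrt m$.
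\end{theorem}

\end{document}
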